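\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spr}[2]{\langle #1,#2\rangle}
\newcommand{\HI}{H^\infty}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\Sob}{\mathcal{W}}
\newcommand{\Ha}{\Hor^\alpha_2}
\newcommand{\Sa}{\Sob^\alpha_2}
\newcommand{\Wa}{W^\alpha_2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vect}{span}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
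\allowdisplaybreaks

\title[H\"ormander calculus and averaged $R$-boundedness]
{The exact gap between spectral multiplier theorems and averaged $R$-boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a $0$-sectorial operator on an arbitrary Banach space. We characterize both the bounded and the $R$-bounded $\Ha$ H\"ormander calculus of $A$ by means of $L^2$ estimates for the imaginary powers, the resolvent, the semigroup or the wave operators, with no loss in $\alpha$. A bounded $\Ha$ calculus always implies averaged $R$-boundedness of every order $\beta>\alpha+\frac12$. This is best possible: for all $p\in(1,\infty)\setminus\{2\}$ and all $\alpha>\frac12$ there is a graph Laplacian which has a bounded $\Ha$ calculus on $\ell^p$, and for which averaged $R$-boundedness of order $\alpha+\frac12$ fails. For $p=1$ and $p=2$ nothing is lost.
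\end{abstract}

\maketitle

\section{Introduction}

By H\"ormander's theorem, $f(-\Delta)$ is bounded on $L^p(\R^d)$, $1<p<\infty$, as soon as $\alpha>\frac d2$ and
\[ \sup_{t>0}\|\phi f(t\cdot)\|_{\Wa}<\infty \]
for a nonzero $\phi\in C_c^\infty(0,\infty)$. Such functions $f$ form the H\"ormander class $\Ha$. The theorem has analogues for many operators $A$ of Laplace type (see \cite{DuOS} and its references), and one then says that $A$ has a bounded $\Ha$ calculus. It is natural to ask how the admissible orders $\alpha$ can be read off from families such as
\begin{itemize}
\item the imaginary powers $\langle t\rangle^{-\alpha}A^{it}$, where $\langle t\rangle=(1+t^2)^{1/2}$,
\item the resolvents $A^{1/2}R(e^{i\theta}t,A)$,
\item the semigroup $A^{1/2}e^{-e^{i\theta}tA}$,
\item regularizations of the wave operators $e^{itA}$.
\end{itemize}

Kriegler and Weis \cite{KW1} answered this question in terms of averaged $R$-boundedness. A family $S(t)$ is $R[L^2]$-bounded if the operators $\int h(t)S(t)\,dt$, $\|h\|_2\le1$, form an $R$-bounded set. They assume that $A$ has a bounded $\HI$ calculus and that the underlying space has Pisier's property $(\alpha)$. They prove \cite[Theorems 6.1 and 6.4]{KW1} that $R[L^2]$-boundedness of the above families, suitably weighted, is equivalent to the \emph{$R$-boundedness} of $\{f(A):\|f\|_{\Ha}\le1\}$. For estimates along single rays, their converse implication loses an $\epsilon$ in the order.

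A spectral multiplier theorem, however, only asserts that this set is \emph{bounded}. For the $\HI$ calculus on $L^p$ the distinction is immaterial \cite{KaW}, and the abstract of \cite{KW1} does not make it. The closest results for the H\"ormander calculus are the following. In \cite[Section 6]{KW2}, norm bounds for $A^{it}$ are combined with a type and cotype criterion from \cite{HyVe}. On $L^p$ this turns a bounded $\Ha$ calculus into an $R$-bounded one of any order $\beta>\alpha+\frac12$; on other spaces with property $(\alpha)$ the loss depends on type and cotype. Kriegler \cite[Proposition 5.9]{Kr} obtains a stronger, matricial property for $\beta>\alpha+1$ and shows that it can fail at $\alpha+\frac12$. His example acts on a Hilbert space, where bounded sets are $R$-bounded. See also \cite{MaPl} for a passage from scalar to operator-valued multipliers. To our knowledge it has remained open whether any loss is needed for $R$-boundedness.

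The purpose of this article is to determine the loss exactly and to remove the standing hypotheses of \cite{KW1}. Our main results, Theorems \ref{Thm Char}, \ref{Thm Gap} and \ref{Thm Graph}, contain the following statements, for all $\alpha>\frac12$.
\begin{enumerate}
\item[1.] On every Banach space, the bounded $\Ha$ calculus is equivalent to a weak $\ell^1(L^2)$ estimate for any one of the four families. The $R$-bounded $\Ha$ calculus is equivalent to their averaged $R$-boundedness together with an $R$-bounded $\HI$ calculus.
\item[2.] On every Banach space, a bounded $\Ha$ calculus implies the estimates along rays with exponent $\alpha+\frac12$, and hence averaged $R$-boundedness of all orders $\beta>\alpha+\frac12$. On $L^1$ and $L^2$ one can take $\beta=\alpha$.
\item[3.] For every $p\in(1,\infty)\setminus\{2\}$ there is a graph Laplacian with a bounded $\Ha$ calculus on $\ell^p$ for which averaged $R$-boundedness of order $\beta$ holds \emph{if and only if} $\beta>\alpha+\frac12$.
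\end{enumerate}
The third statement is the principal one. It shows that averaged $R$-boundedness does not characterize the multiplier theorem, even for symmetric Markov generators and even up to an $\epsilon$. The discrepancy is half a derivative, however close $p$ is to $2$.

The article is organized as follows. Sections \ref{Sec Prelim} and \ref{Sec Hor} fix the notation and give a dual description of the H\"ormander calculus. Section \ref{Sec Fam} compares the four families. In Section \ref{Sec Main} we state the main results and prove the first two. The third is proved in two stages: Section \ref{Sec Tree} constructs a block matrix over a weighted tree which exhibits the gap, and Section \ref{Sec Graph} embeds it in a graph Laplacian.

\section{Preliminaries}\label{Sec Prelim}

\subsection{$0$-sectorial operators}
Let $\Sigma_\sigma=\{z\ne0:|\arg z|<\sigma\}$ for $0<\sigma<\pi$. A closed operator $A$ on a complex Banach space $X$ is $0$-sectorial if it has dense domain and dense range, its spectrum lies in $[0,\infty)$, and $\lambda R(\lambda,A)$ is bounded outside each $\overline{\Sigma_\sigma}$. We use the holomorphic calculus of \cite{Haa} and put
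\[ \cO=\bigcup_\sigma\HI(\Sigma_\sigma),\quad \rho(\lambda)=\frac{\lambda}{(1+\lambda)^2},\quad \rho_n=\rho(2^{-n}\cdot),\quad D=R(\rho(A)). \]
The space $D=D(A)\cap R(A)$ is dense. For $f\in\cO$ and $x=\rho(A)y\in D$, the vector $f(A)x=(f\rho)(A)y$ is given by an absolutely convergent Cauchy integral. Hence $f_k(A)x\to f(A)x$ if $f_k\to f$ boundedly and pointwise on some sector. For $x\in D$ and $x'\in X'$ the function
\[ u_{x,x'}(t)=\spr{A^{it}x}{x'} \]
is continuous and $O(e^{\sigma|t|})$ for all $\sigma>0$. If $e^{\sigma|t|}h(t)$ is integrable for some $\sigma>0$, then Fubini's theorem gives
\begin{equation}\label{Equ Rep}
\spr{f(A)x}{x'}=\frac1{2\pi}\int_\R h(t)u_{x,x'}(t)\,dt\quad\text{for }f(\lambda)=\frac1{2\pi}\int_\R h(t)\lambda^{it}\,dt .
\end{equation}

\subsection{Rademacher sums and $R$-boundedness}
Let $(\epsilon_j)$ be independent random signs. For finite sequences in $X$ put $\|(x_j)\|_R=\E\|\sum_j\epsilon_jx_j\|$, and let $\|(x_j')\|_{R'}$ be the dual norm for the pairing $\sum_j\spr{x_j}{x_j'}$. The $R$-bound of a set $\tau\subset B(X)$ is the least $C$ such that $\|(T_jx_j)\|_R\le C\|(x_j)\|_R$ for all $T_j\in\tau$ and $x_j\in X$. If $\tau$ is stable under multiplication by unimodular scalars, it is also the least $C$ with
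\begin{equation}\label{Equ Rdual}
\sum_j|\spr{T_jx_j}{x_j'}|\le C\|(x_j)\|_R\|(x_j')\|_{R'}\qquad(T_j\in\tau,\ x_j\in D,\ x_j'\in X').
\end{equation}
By the contraction principle, \eqref{Equ Rdual} holds with $C=2\|T\|$ when all $T_j$ equal $T$.

We say that $A$ has an ($R$-)bounded $\HI$ calculus if the image of the unit ball of some $\HI(\Sigma_\sigma)$ is ($R$-)bounded. If $X$ has property $(\alpha)$, for instance if $X$ is a subspace of $L^p$ with $1\le p<\infty$, then a bounded $\HI$ calculus is $R$-bounded \cite[Theorem 5.3]{KaW}.

\section{H\"ormander classes}\label{Sec Hor}

Throughout, $\alpha>\frac12$. The Sobolev space $\Wa=\Wa(\R)$, normed by $\|\langle t\rangle^\alpha\hat g\|_2$, is then an algebra. Write $f_e=f\circ\exp$, fix a nonzero $\psi\in C_c^\infty(\R)$, and let $\Sa$ and $\Ha$ be given by the norms
\[ \|f\|_{\Sa}=\|f_e\|_{\Wa},\qquad \|f\|_{\Ha}=\sup_{s\in\R}\|\psi(\cdot-s)f_e\|_{\Wa}. \]
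Both $\Sa$ and $\HI(\Sigma_\sigma)$ embed in $\Ha$. If $\phi$ is a Schwartz function and $c>0$, a partition of unity shows that
\begin{equation}\label{Equ Loc}
\begin{gathered}
\sup_s\|\phi(\cdot-s)f_e\|_{\Wa}\lesssim\|f\|_{\Ha},\\
\Bigl\|\sum_{n\in\Z}\phi(\log(\cdot)-cn)f_n\Bigr\|_{\Ha}\lesssim\sup_n\|f_n\|_{\Ha}.
\end{gathered}
\end{equation}

\begin{defi}
Let $E=\Sa$ or $E=\Ha$. Then $A$ has an ($R$-)bounded $E$ calculus if $\{f(A):f\in\cO,\ \|f\|_E\le1\}$ is an ($R$-)bounded subset of $B(X)$.
\end{defi}

The next lemma shows in particular that nothing changes if, as in \cite{KW1,KW2}, one uses $\bigcap_\sigma\HI(\Sigma_\sigma)$ instead of $\cO$. Its second part is modelled on the weak quadratic estimates of \cite{CDMY}. For $x\in D$ and $x'\in X'$ put
\[ N_\alpha(x,x')=\|\langle t\rangle^{-\alpha}u_{x,x'}\|_{L^2(\R)},\qquad M_\alpha(x,x')=\sum_{n\in\Z}N_\alpha(\rho_n(A)x,x'). \]

\begin{lem}\label{Lem Dual}
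With constants depending only on $\alpha$,
\[ N_\alpha(x,x')\cong\sup_{\|f\|_{\Sa}\le1}|\spr{f(A)x}{x'}|,\qquad M_\alpha(x,x')\cong\sup_{\|f\|_{\Ha}\le1}|\spr{f(A)x}{x'}|, \]
where $f$ runs either through $\cO$ or through $\bigcap_\sigma\HI(\Sigma_\sigma)$.
\end{lem}

\begin{proof}
Functions with $\widehat{f_e}\in C_c^\infty$ lie in every $\HI(\Sigma_\sigma)$. Testing \eqref{Equ Rep} with them gives ``$\lesssim$'' for $N_\alpha$. Conversely let $f\in\cO\cap\Sa$, and define $f_k$ by $\widehat{(f_k)_e}=e^{-t^2/k}\widehat{f_e}$. Since $(f_k)_e$ is a Gaussian average of real translates of $f_e$, we have $f_k\to f$ boundedly and pointwise on a sector. By \eqref{Equ Rep}, $|\spr{f_k(A)x}{x'}|\lesssim\|f\|_{\Sa}N_\alpha(x,x')$, and we let $k\to\infty$.

For $M_\alpha$, test with finite sums $\sum_nf_n\rho_n$, where $\|f_n\|_{\Sa}\le1$ and $\widehat{(f_n)_e}\in C_c^\infty$. They are bounded in $\Ha$ by \eqref{Equ Loc}, and ``$\lesssim$'' follows. For the converse put $\Theta=\sum_n\rho_n^2$. The function $\Theta_e$ is periodic, holomorphic near $\R$ and positive on $\R$, so $1/\Theta\in\cO$. For $f\in\cO$ the series $f=\sum_n(f\rho_n/\Theta)\rho_n$ converges boundedly on a small sector, and $\|f\rho_n/\Theta\|_{\Sa}\lesssim\|f\|_{\Ha}$ by \eqref{Equ Loc}. Apply the first part to each term.
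\end{proof}

\section{Averaged $R$-boundedness of the classical families}\label{Sec Fam}

Let $J$ be an open subset of $\R$ or $\R^2$, and let $S(t):D\to X$, $t\in J$, be linear and strongly continuous. Following \cite{KW1}, we denote by $R[L^2](S)$ the $R$-bound of the operators $\int_Jh(t)S(t)\,dt$, where $h\in C_c(J)$ and $\|h\|_2\le1$. Put
\[ [S]_{x,x'}=\|\spr{S(\cdot)x}{x'}\|_{L^2(J)} . \]
By \eqref{Equ Rdual}, $R[L^2](S)$ is the least $C$ such that
\begin{equation}\label{Equ RL2}
\sum_j[S]_{x_j,x_j'}\le C\|(x_j)\|_R\|(x_j')\|_{R'}\qquad(x_j\in D,\ x_j'\in X').
\end{equation}
We consider the following families, indexed by $t>0$:
\begin{align*}
R_\theta(t)&=A^{1/2}R(e^{i\theta}t,A)&&(0<|\theta|\le\pi),\\
T_\theta(t)&=A^{1/2}e^{-e^{i\theta}tA}&&(|\theta|<\tfrac\pi2),\\
W_\theta(t)&=A^{1/2}\int_0^1(1-s)^{\alpha-1}e^{-e^{i\theta}stA}\,ds&&(|\theta|<\tfrac\pi2).
\end{align*}
As $|\theta|\to\frac\pi2$, the integral in $W_\theta$ becomes the Riesz mean of the wave operators, cf.\ \cite{Sj}. This regularization differs from those in \cite{KW1}. Its Mellin transform has no zeros, and it needs no auxiliary calculus. Finally, let $\mathbf I(t)=\langle t\rangle^{-\alpha}A^{it}$ for $t\in\R$, and define the two-parameter families
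\[ \mathbf R(\theta,t)=|\theta|^{\alpha-\frac12}R_\theta(t),\qquad \mathbf T(\theta,t)=(\tfrac\pi2-|\theta|)^{\alpha-\frac12}T_\theta(t). \]

The Mellin transform method of \cite{KW1} applies to each pair $(x,x')$ separately, and in this form it requires no hypothesis on $A$ or $X$.

\begin{prop}\label{Prop Mellin}
Fix $x\in D$ and $x'\in X'$, and omit them from the notation. Then, with constants depending only on $\alpha$,
\begin{align*}
[R_\theta]+[R_{-\theta}]&\cong\|e^{-\theta|t|}u\|_2&&(0<\theta\le\pi),\\
[T_\theta]+[T_{-\theta}]&\cong\|e^{-(\frac\pi2-\theta)|t|}u\|_2&&(0\le\theta<\tfrac\pi2),\\
[W_\theta]+[W_{-\theta}]&\cong\|e^{-(\frac\pi2-\theta)|t|}\langle t\rangle^{-\alpha}u\|_2&&(0\le\theta<\tfrac\pi2).
\end{align*}
Moreover $[\mathbf R]\cong[\mathbf T]\cong[\mathbf I]=N_\alpha$.
\end{prop}

\begin{proof}
If $S$ is one of $R_\theta,T_\theta,W_\theta$, then $t^{1/2}S(t)=\phi(t^{\pm1}A)$, where $\phi$ is the scalar function corresponding to $S(1)$. Put $z=\frac12-is$. Euler's integrals give, in the three cases,
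\[ -\widehat{\phi_e}(s)=\frac{\pi(-e^{i\theta})^{z-1}}{\sin\pi z},\qquad \widehat{\phi_e}(s)=e^{-i\theta z}\Gamma(z),\qquad \widehat{\phi_e}(s)=e^{-i\theta z}\frac{\Gamma(z)\Gamma(1-z)\Gamma(\alpha)}{\Gamma(1-z+\alpha)}. \]
These functions decay exponentially. So \eqref{Equ Rep} and Plancherel's theorem give $[S]^2=\frac1{2\pi}\int|\widehat{\phi_e}\,u|^2$. We have $|\sin\pi z|=\cosh\pi s$, $|\Gamma(z)|^2=\pi/\cosh\pi s$ and $|\Gamma(1-z+\alpha)|\cong\langle s\rangle^\alpha e^{-\pi|s|/2}$. Adding the contributions of $\theta$ and $-\theta$ yields the three estimates. The last assertion follows from $\int_0^c\theta^{2\alpha-1}e^{-2\theta|t|}\,d\theta\cong\langle t\rangle^{-2\alpha}$.
\end{proof}

\section{Main Results}\label{Sec Main}

\begin{thm}\label{Thm Char}
Let $A$ be a $0$-sectorial operator on a Banach space $X$, and let $\alpha>\frac12$.

\noindent(a) \textit{Averaged $R$-boundedness of order $\alpha$.} The following are equivalent.
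\begin{enumerate}
\item $A$ has an $R$-bounded $\Sa$ calculus.
\item \textit{Imaginary powers:} $R[L^2](\mathbf I)<\infty$.
\item \textit{Resolvents:} $R[L^2](\mathbf R)<\infty$.
\item \textit{Analytic semigroup:} $R[L^2](\mathbf T)<\infty$.
\item \textit{Wave operators:} $\sup_\theta R[L^2](W_\theta)<\infty$.
\end{enumerate}
(b) \textit{Bounded H\"ormander calculus.} $A$ has a bounded $\Ha$ calculus if and only if
\[ \sum_{n\in\Z}[S]_{\rho_n(A)x,x'}\le C\|x\|\,\|x'\|\qquad(x\in D,\ x'\in X') \]
for one (equivalently, each) of $S=\mathbf I,\mathbf R,\mathbf T$, or for $S=W_\theta$ uniformly in $\theta$.

\noindent(c) \textit{$R$-bounded H\"ormander calculus.} $A$ has an $R$-bounded $\Ha$ calculus if and only if (1) holds and $A$ has an $R$-bounded $\HI$ calculus. If (1) holds and the $\HI$ calculus is merely bounded, then the $\Ha$ calculus is bounded.
\end{thm}

Part (c) contains \cite[Theorem 6.4]{KW1}. Its second sentence is essentially the localization principle of \cite[Section 5]{KW2}, and the randomization in its proof goes back to \cite{KaW}.

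\begin{proof}
By Lemma \ref{Lem Dual} and \eqref{Equ Rdual}, (1) is equivalent to
\begin{equation}\label{Equ Nsum}
\sum_jN_\alpha(x_j,x_j')\lesssim\|(x_j)\|_R\|(x_j')\|_{R'} .
\end{equation}
In the same way, the $\Ha$ calculus is $R$-bounded if and only if \eqref{Equ Nsum} holds with $M_\alpha$ in place of $N_\alpha$, and bounded if and only if this holds for sums with one term. Now (a) and (b) follow from \eqref{Equ RL2} and Proposition \ref{Prop Mellin}. For $W_\theta$ we use monotone convergence as $\theta\uparrow\frac\pi2$.

In (c), necessity follows from the embeddings into $\Ha$. For sufficiency put $V_n=\rho_n^{1/2}(A)$ and let $n$ run through a finite set. By \eqref{Equ Nsum},
\[ \sum_{j,n}N_\alpha(\rho_n(A)x_j,x_j')=\sum_{j,n}N_\alpha(V_nx_j,V_n'x_j')\lesssim\|(V_nx_j)_{j,n}\|_R\|(V_n'x_j')_{j,n}\|_{R'} . \]
The functions $\sum_n\pm\rho_n^{1/2}$ are uniformly bounded on every sector. Hence the operators $Z_j=\sum_n\epsilon_{jn}V_n$ belong to a fixed $R$-bounded set, and
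\[ \|(V_nx_j)_{j,n}\|_R=\E\|(Z_jx_j)_j\|_R\lesssim\|(x_j)\|_R . \]
For arbitrary $y_{jn}\in X$ put $z_j=\sum_n\epsilon_{jn}y_{jn}$. Then $\sum_nV_ny_{jn}=\E Z_jz_j$, so that
\[ \Bigl\|\Bigl(\sum_nV_ny_{jn}\Bigr)_j\Bigr\|_R\le\E\|(Z_jz_j)_j\|_R\lesssim\E\|(z_j)_j\|_R=\|(y_{jn})_{j,n}\|_R . \]
By duality, $\|(V_n'x_j')_{j,n}\|_{R'}\lesssim\|(x_j')\|_{R'}$. This proves \eqref{Equ Nsum} for $M_\alpha$. If there is only one index $j$, we have used only that the operators $Z_j$ are uniformly bounded.
\end{proof}

\begin{thm}\label{Thm Gap}
Let $A$ be a $0$-sectorial operator on a Banach space $X$, and let $\alpha,\gamma>\frac12$.

\noindent(a) The following three conditions are equivalent. We denote them by $(\mathrm{Ray})_\gamma$.
\begin{gather*}
R[L^2](R_\theta)\lesssim|\theta|^{-\gamma},\qquad R[L^2](T_\theta)\lesssim(\tfrac\pi2-|\theta|)^{-\gamma},\\
R[L^2](A^{it}:|t|<T)\lesssim T^\gamma\quad(T\ge1).
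\end{gather*}
They follow from an $R$-bounded $\Sob^\gamma_2$ calculus, and they imply an $R$-bounded $\Sob^\beta_2$ calculus for all $\beta>\gamma$.

\noindent(b) If $A$ has a bounded $\Ha$ calculus, then $(\mathrm{Ray})_{\alpha+\frac12}$ holds. In particular $A$ has an $R$-bounded $\Sob^\beta_2$ calculus for all $\beta>\alpha+\frac12$, and an $R$-bounded $\Hor^\beta_2$ calculus if $X$ has property $(\alpha)$.

\noindent(c) If $X$ is a Hilbert space or an $L^1$ space, every bounded $\Ha$ calculus is $R$-bounded.
\end{thm}

\begin{proof}
(a) For $u=u_{x,x'}$ put $U(T)=\|u\|_{L^2(-T,T)}$. For $T\ge1$ we have
\begin{gather*}
U(T)\lesssim\|e^{-|t|/T}u\|_2\lesssim\sum_{k\ge0}e^{-2^{k-1}}U(2^kT),\\
U(T)\lesssim T^\gamma N_\gamma,\qquad N_\beta\lesssim\sum_{k\ge0}2^{-k\beta}U(2^k).
\end{gather*}
Sum these inequalities over pairs $(x_j,x_j')$, and use \eqref{Equ RL2}, \eqref{Equ Nsum} and Proposition \ref{Prop Mellin}.

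(b) Choose $\phi$ with $\hat\phi\in C_c^\infty(-\pi,\pi)$ and $\hat\phi=1$ on $[-1,1]$. For $n,k\in\Z$ define $f_{n,k}\in\cO$ by $(f_{n,k})_e(s)=\phi(s-n)e^{ik(s-n)}$. By \eqref{Equ Rep} and Parseval's identity for Fourier series,
\[ \sum_{n\in\Z}|\spr{f_{n,k}(A)x}{x'}|^2=\frac1{2\pi}\int_\R|\hat\phi(t-k)u_{x,x'}(t)|^2\,dt . \]
Let $F_N=\sum_{|n|\le N}\sum_{|k|\le T}\epsilon_{nk}f_{n,k}$. Khinchin's inequality now gives
\[ \|u_{x,x'}\|_{L^2(-T,T)}\lesssim\liminf_{N\to\infty}\E|\spr{F_N(A)x}{x'}| . \]
A trigonometric polynomial $\sum_{|k|\le T}c_ke^{iks}$ with $|c_k|=1$ has $\Wa$ norm $\lesssim T^{\alpha+\frac12}$ on every interval of fixed length. By \eqref{Equ Loc}, therefore, $\|F_N\|_{\Ha}\lesssim T^{\alpha+\frac12}$ for \emph{every} choice of signs, uniformly in $N$. Applying \eqref{Equ Rdual} to the single operator $F_N(A)$ and taking expectations, we obtain
\[ \sum_j\|u_{x_j,x_j'}\|_{L^2(-T,T)}\lesssim T^{\alpha+\frac12}\|(x_j)\|_R\|(x_j')\|_{R'} . \]
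This is $(\mathrm{Ray})_{\alpha+\frac12}$. The remaining claims follow from (a) and Theorem \ref{Thm Char}(c).

(c) The Hilbert space case is clear. In $L^1$, take simple functions $x_j=\sum_ka_{jk}y_k$, where the $y_k$ have norm one and disjoint supports. If $\|f_j\|_{\Sa}\le1$, then, since $\Sa$ is a Hilbert space,
\[ \|(f_j(A)x_j)\|_R\le\sum_k\E\Bigl\|\Bigl(\sum_j\epsilon_ja_{jk}f_j\Bigr)(A)y_k\Bigr\|\lesssim\sum_k\Bigl(\sum_j|a_{jk}|^2\Bigr)^{\frac12}\cong\|(x_j)\|_R . \]
So the $\Sa$ calculus is $R$-bounded, and Theorem \ref{Thm Char}(c) applies.
\end{proof}

A weighted graph is a countable set $G$ with a measure $\mu>0$ and symmetric edge weights $b(x,y)\ge0$. Its Laplacian is
\[ Au(x)=\frac1{\mu(x)}\sum_yb(x,y)\,(u(x)-u(y)). \]
It is bounded on all $\ell^q(\mu)$ if $\sup_x\mu(x)^{-1}\sum_yb(x,y)<\infty$, and then $e^{-tA}$ is a symmetric Markov semigroup.

\begin{thm}\label{Thm Graph}
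Let $1<p<\infty$, $p\ne2$, and $\alpha>\frac12$. There is a connected weighted graph with $\mu(G)=1$ whose Laplacian $A$ is bounded and has a spectral gap, such that on
\[ X=\overline{R(A)}=\Bigl\{u\in\ell^p(\mu):\sum_xu(x)\mu(x)=0\Bigr\} \]
the following hold.
\begin{enumerate}
\item $A$ is $0$-sectorial and has a bounded $\Ha$ calculus.
\item $A$ has an $R$-bounded $\Sob^\beta_2$ calculus, or an $R$-bounded $\Hor^\beta_2$ calculus, if and only if $\beta>\alpha+\frac12$.
\end{enumerate}
The same is true for $1+A$ on $\ell^p(\mu)$.
\end{thm}

\begin{rem}
By Theorem \ref{Thm Gap}, this operator satisfies $(\mathrm{Ray})_\gamma$ exactly for $\gamma\ge\alpha+\frac12$. So the exponent in Theorem \ref{Thm Gap}(b) is optimal. It also follows that, for every $\gamma>1$, the condition $(\mathrm{Ray})_\gamma$ does not imply an $R$-bounded $\Sob^\gamma_2$ calculus. Thus the $\epsilon$ in the last assertion of \cite[Theorem 6.1]{KW1} cannot be removed.

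Our graph is not locally finite. We do not decide whether a gap can occur under doubling and Gaussian heat kernel bounds.
\end{rem}

\section{Operators on weighted trees}\label{Sec Tree}

From now on $2<p<\infty$ and $\frac1r=\frac12-\frac1p$, so that $r>2$. Implicit constants may depend on $p$ and $\alpha$. Real Hilbert spaces are complexified without mention.

\begin{defi}
Let $\Lambda\ge2$ be an integer. A \emph{$\Lambda$-tree} is a finite tree $\cT$ with graph distance $d$, levels $\ell(v)\in\N_0$ and weights $w_v>0$, such that:
\begin{enumerate}
\item[(T1)] each vertex has at most $\Lambda$ neighbours, and neighbours $v\sim v'$ satisfy $w_v\le\Lambda w_{v'}$ and $|\ell(v)-\ell(v')|=1$;
\item[(T2)] the path from any $v$ to any $v'$ contains a vertex of level at least $d(v,v')/4$.
\end{enumerate}
A self-adjoint operator $H=(H_{vv'})$ on a Hilbert sum $\bigoplus_{v\in\cT}K_v$ is \emph{adapted} if $H_{vv'}=0$ for $d(v,v')\ge2$ and
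\[ \|H_{vv'}\|\le\beta_{vv'}:=2^{-\min(\ell(v),\ell(v'))}\qquad(v\sim v'). \]
We write $Y$ for $\bigoplus_vK_v$ with the norm $(\sum_vw_v^p\|y_v\|^p)^{1/p}$.
\end{defi}

\begin{prop}\label{Prop Tree}
There are $\Lambda$ and $C$ with the following property. For every $M>0$ there exist a $\Lambda$-tree, finite-dimensional real Hilbert spaces $K_v$ and an adapted operator $0\le B\le1$ such that
\[ \|g(B)\|_{B(Y)}\le C\|g\|_{\Wa}\qquad(g\in\Wa), \]
while $\{g(B):\|g\|_{W^{\alpha+1/2}_2}\le1,\ \supp g\subset[0,1]\}$ has $R$-bound at least $M$ on $Y$.
\end{prop}

The source of the gap is the following. By Khinchin's inequality, the multiplication operators $\sum_kc_k\epsilon_k$, $\|c\|_2\le1$, are uniformly bounded from $L^p$ to $L^2$. They are not $R$-bounded, because $c$ can be adapted to the point of the probability space. We arrange that the $c_k$ are expansion coefficients of $g$. Two lemmas are needed.

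Fix an integer $m\ge\alpha+\frac12$. Let $\cD_j$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-j}$. For an interval $I$, let $\phi_I:[-1,1]\to I$ be the increasing affine bijection and $e_{I,\nu}$ the $L^2(I)$-normalized Legendre polynomial of degree $\nu$, extended by zero. Thus $\|e_{I,\nu}\|_\infty^2=(2\nu+1)/|I|$. Let $Q_I$ be the orthogonal projection of $L^2(I)$ onto the polynomials of degree less than $m$. Define $\chi_I$ by $\chi_I(\phi_I(y))=(1-y^2)^m$, and put $\|h\|_{\alpha,I}=|I|^{1/2}\|h\circ\phi_I\|_{\Wa(-1,1)}$.

\begin{lem}\label{Lem Leg}~
\begin{enumerate}
\item $\sum_{I\in\cD_j}\|g-Q_Ig\|_{\alpha,I}^2\lesssim2^{-2j\alpha}\|g\|_{\Wa}^2$.
\item $\sum_\nu\nu^{2\alpha}|\int he_{I,\nu}|^2\lesssim\|h\|_{\alpha,I}^2$.
\item $\|\sum_{I\in\cD_j,\,\nu\ge1}c_{I,\nu}\chi_Ie_{I,\nu}\|_{W^\beta_2}^2\lesssim\sum_{I,\nu}(2^j\nu)^{2\beta}|c_{I,\nu}|^2$ for $0\le\beta\le m$.
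\item $\int\chi_Ie_{I,\nu}^2\ge3^{-m}$, and $\int\chi_Ie_{I,\nu}e_{I,\nu'}=0$ if $|\nu-\nu'|>2m$.
\end{enumerate}
\end{lem}

\begin{proof}
At smoothness zero, (1)--(3) are clear. By interpolation it suffices to check each of them at one large integer order. Let $e_\nu$ denote the normalized Legendre polynomials on $[-1,1]$.

At order $m$, (1) is Poincar\'e's inequality. At order $2m$, (2) follows from the symmetry of the operator $-\partial(1-y^2)\partial$, which has eigenfunctions $e_\nu$ and eigenvalues $\nu(\nu+1)$. For (3) at order $m$, note that $\chi_I$ vanishes to order $m$ at the endpoints of $I$, so each interval can be treated separately. Now use Leibniz' rule, the bound $|\partial^{m-i}(1-y^2)^m|\lesssim(1-y^2)^{i/2}$, and the fact that for fixed $i$ the functions $(1-y^2)^{i/2}e_\nu^{(i)}$ are orthogonal, with squared norms $(\nu+i)!/(\nu-i)!\lesssim\nu^{2i}$.

The three-term recurrence has coefficients $\nu(4\nu^2-1)^{-1/2}\le3^{-1/2}$. Hence $\int(1-y^2)e_\nu^2\ge\frac13$, and Jensen's inequality gives the first part of (4). The second part holds since $\chi_I$ has degree $2m$.
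\end{proof}

Let $L\ge m$ be a large integer and put
\[ b=\lfloor2^r\rfloor,\qquad \Omega=\{1,\dots,b\}^L,\qquad \cN=\{\nu\in(2m+1)\N:3L<\nu\le L^2\}. \]
Since $r>2$, we have $\sqrt2<b^{1/r}\le2$. For $0\le j\le L$, let $\cP_j$ be the partition of $\Omega$ according to the first $j$ coordinates, and let $\E_j$ be the corresponding conditional expectation. Lebesgue norms on $\Omega$ and its subsets refer to the uniform probability. The next lemma uses the net argument of \cite{FLM}.

\begin{lem}\label{Lem Signs}
There are functions $\varepsilon_{I,\nu}:\Omega\to\{\pm1\}$, for $I\in\cD_L$ and $\nu\in\cN$, such that for all $0\le j<L$, $E\in\cP_j$, $I'\in\cD_j$ and all scalars $c_{I,\nu}$,
\[ \Bigl\|\sum_{I\subset I',\,\nu\in\cN}c_{I,\nu}\varepsilon_{I,\nu}\Bigr\|_{L^r(E)}\lesssim(j+1)\|c\|_2 , \]
with a constant independent of $L$.
\end{lem}

\begin{proof}
Choose all signs independently at random. Fix $j$, $E$, $I'$ and a real unit vector $c$. Then
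\[ \Phi=\Bigl(\sum_{\omega\in E}\Bigl|\sum_{I,\nu} c_{I,\nu}\varepsilon_{I,\nu}(\omega)\Bigr|^r\Bigr)^{1/r} \]
is a convex function of the signs, $1$-Lipschitz for the Euclidean norm, and $\E\Phi\le\sqrt r\,|E|^{1/r}$ by Khinchin's inequality. Such functions satisfy $\mathbb P(\Phi>\E\Phi+t)\le e^{-t^2/8}$ \cite[Theorem 6.10]{BLM}.

The sphere of vectors $c$ has a $\frac12$-net with at most $5^{2^{L-j}L^2}$ points, and there are $(2b)^j$ pairs $(E,I')$. Take $t=CL2^{(L-j)/2}$ with $C$ large. A union bound over $j$, $E$, $I'$ and the nets shows that, for some choice of signs, the left side in the lemma is at most
\[ 4\bigl(\sqrt r+CL(\sqrt2\,b^{-1/r})^{L-j}\bigr)\|c\|_2 \]
for all complex $c$. Since $L\le(j+1)(L-j)$ and $\sqrt2\,b^{-1/r}<1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop Tree}]
Fix $a$ with $\frac\alpha2+\frac14<a<\alpha$. In particular $a>\frac12$. All constants below are independent of $L$.

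\smallskip\noindent\textit{Step 1: A filtration of $L^2(0,1)$.}
We use a variant of Alpert's multiresolution \cite{Alp} in which the degree grows with the level. Let
\[ V_j=\vect\{e_{I,\nu}:I\in\cD_j,\ \nu\le j\}, \]
let $P_j$ be the orthogonal projection onto $V_j$, and put $\Delta_j=P_j-P_{j-1}$, with $P_{-1}=0$. Multiplication by the variable $x$ satisfies
\begin{equation}\label{Equ Tri}
xV_j\subset V_{j+1},\qquad\|(1-P_j)xP_j\|\le2^{-j}.
\end{equation}
For the norm estimate, subtract from $x$ its minimum on each $I\in\cD_j$. Moreover
\begin{equation}\label{Equ Free}
\|(1-P_{j-1})gP_k\|\lesssim2^{-\alpha(j-k)}\|g\|_{\Wa}\qquad(k<j).
\end{equation}
For $j-k<m$ this follows from $\|g\|_\infty\lesssim\|g\|_{\Wa}$. Otherwise let $\tilde g$ be equal to $Q_Ig$ on each $I\in\cD_{j-1}$. Then $\tilde gV_k\subset V_{j-1}$, and for $h\in V_k$,
\[ \|(g-\tilde g)h\|_2\le\|g-\tilde g\|_2\|h\|_\infty\lesssim2^{-j\alpha}(k+1)2^{k/2}\|g\|_{\Wa}\|h\|_2 . \]
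As $\alpha>\frac12$, this proves \eqref{Equ Free}.

\smallskip\noindent\textit{Step 2: The tree and the operator.}
Put $\tau=2^{-2aL}$ and
\[ \xi_\omega=\sum_{I\in\cD_L}\sum_{\nu\in\cN}\varepsilon_{I,\nu}(\omega)(2^L\nu)^\alpha e_{I,\nu}\qquad(\omega\in\Omega). \]
Then $\|\xi_\omega\|_\infty\lesssim L^{2\alpha+3}2^{L(\alpha+\frac12)}$, so $\|\tau\xi_\omega\|_\infty\le1$ for large $L$. Define isometries from $L^2(0,1)$ to $L^2(0,1)\oplus L^2(0,1)$ by
\[ Uh=(h,0),\qquad U_\omega h=\bigl(\tau\xi_\omega h,\ (1-\tau^2\xi_\omega^2)^{1/2}h\bigr). \]
They intertwine multiplication operators, and $U_\omega^*U=\tau\xi_\omega$. On each $I\in\cD_L$, the function $\xi_\omega$ is orthogonal to all polynomials of degree at most $3L$. Hence
\begin{equation}\label{Equ Orth}
UV_L\perp U_\omega V_L .
\end{equation}

Let $B$ be multiplication by $x$ on $K=\ell^2(\Omega;L^2(0,1)\oplus L^2(0,1))$. We decompose $K$ orthogonally into three kinds of blocks, with $0\le j<L$.
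\begin{itemize}
\item \emph{Input blocks} $(\omega,j)$: the space $U\Delta_jL^2$ placed at $\omega$, with level $j$ and weight $2^{-a(L-j)}$.
\item \emph{Middle blocks} $\omega$: the space $(UV_{L-1}\oplus U_\omega V_{L-1})^\perp$ placed at $\omega$, with level $L$ and weight $1$.
\item \emph{Output blocks} $E\in\cP_j$: the sum over $\omega\in E$ of the spaces $U_\omega\Delta_jL^2$ placed at $\omega$, with level $j$ and weight $2^{a(L-j)}|E|^{-1/r}$.
\end{itemize}
Identify the middle blocks with the atoms of $\cP_L$, and join $E\in\cP_j$ to $E'\in\cP_{j+1}$ if $E'\subset E$. To the leaf $\omega$ of this tree attach the path $(\omega,L-1),\dots,(\omega,0)$. Then (T1) holds with $\Lambda$ independent of $L$. Every path splits into at most four pieces on which the level is monotone, which gives (T2). By \eqref{Equ Tri}, \eqref{Equ Orth} and self-adjointness, $B$ is adapted.

For $F:\Omega\to[0,\infty)$ put $\|F\|_{(j)}=\|(\E_jF^2)^{1/2}\|_{L^p(\Omega)}$. Thus $\|F\|_{(0)}=\|F\|_2$ and $\|F\|_{(L)}=\|F\|_p$. By Jensen's inequality, the inclusion $\ell^2\subset\ell^p$ and $b^{1/r}\le2$,
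\begin{equation}\label{Equ Mixed}
\|F\|_{(j)}\le\|F\|_{(k)}\le2^{k-j}\|F\|_{(j)}\qquad(j\le k).
\end{equation}
For $y\in K$ let $y^{\rm in}_j(\omega)$, $y^{\rm mid}(\omega)$ and $y^{\rm out}_j(\omega)$ be the Hilbert norms of the components of $y(\omega)$. Then
\[ \frac{\|y\|_Y^p}{|\Omega|}=\sum_{j<L}2^{-ap(L-j)}\|y^{\rm in}_j\|_{(L)}^p+\|y^{\rm mid}\|_{(L)}^p+\sum_{j<L}2^{ap(L-j)}\|y^{\rm out}_j\|_{(j)}^p . \]

\smallskip\noindent\textit{Step 3: The upper bound.}
Let $\|g\|_{\Wa}\le1$. The operator $g(B)$ acts at each $\omega$ separately. We estimate its part from level $k$ to level $j$ in the norm of $Y$. In the first two cases the middle blocks count as level $L$ of both the input and the output.

\emph{Input to input.} At each $\omega$ the Hilbert space norm is $\lesssim2^{-\alpha|j-k|}$, by \eqref{Equ Free} and its adjoint. With the weights we get $2^{-(\alpha-a)|j-k|}$.

\emph{Output to output.} The Hilbert space bound is the same. With the weights and \eqref{Equ Mixed} we get $2^{-(\alpha-a)(k-j)}$ for $j\le k$, and $2^{-(\alpha+a-1)(j-k)}$ for $j>k$.

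\emph{Output to input, $j,k<L$.} The input blocks are orthogonal to $U_\omega V_{L-1}$, so the Hilbert space norm is $\lesssim2^{-\alpha(L-k)}$ by \eqref{Equ Free}. With the weights and \eqref{Equ Mixed} we get $2^{-a(L-j)}2^{-(\alpha+a-1)(L-k)}$.

\emph{Input to output, $j,k<L$.} At $\omega$ the operator is $\tau\Delta_j\xi_\omega g\Delta_k$. Let $G(\omega)$ be the Hilbert--Schmidt norm of $P_j\xi_\omega gP_k$. The ratio of the weights is $\tau^{-1}2^{-a(j+k)}$. H\"older's inequality on each atom of $\cP_j$ gives $\|GF\|_{(j)}\le\max_{E\in\cP_j}\|G\|_{L^r(E)}\|F\|_p$. So this part has norm at most
\begin{equation}\label{Equ Cross}
2^{-a(j+k)}\max_{E\in\cP_j}\|G\|_{L^r(E)} .
\end{equation}
The matrix entries of $P_j\xi_\omega gP_k$ are the numbers $\int\xi_\omega gh$, where $h$ is a product of a basis function of $V_j$ and one of $V_k$. A nonzero $h$ is a polynomial of degree at most $j+k$ on one interval $I^*\in\cD_{\max(j,k)}$, and
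\[ \|h\|_\infty\lesssim(1+j+k)2^{(j+k)/2}. \]
Each $I^*$ occurs for $(j+1)(k+1)$ entries. Since $j+k+m\le3L$, we have
\[ \int\xi_\omega gh=\sum_{I\subset I^*,\,\nu\in\cN}c_{I,\nu}\varepsilon_{I,\nu}(\omega),\qquad c_{I,\nu}=(2^L\nu)^\alpha\int_I(g-Q_Ig)\,h\,e_{I,\nu}, \]
where $I$ runs through $\cD_L$. By Markov's inequality for polynomials, $\|h\circ\phi_I\|_{C^m}\lesssim(1+j+k)^{2m}\|h\|_\infty$. Hence Lemma \ref{Lem Leg}(2) yields
\[ \sum_\nu|c_{I,\nu}|^2\lesssim(1+j+k)^{4m+2}\,2^{j+k}\,2^{2L\alpha}\|g-Q_Ig\|_{\alpha,I}^2 . \]
The interval $I^*$ lies in an element of $\cD_j$, so Lemma \ref{Lem Signs} applies to each entry. By Minkowski's inequality, $\|G\|_{L^r(E)}^2$ is at most the sum of the squared $L^r(E)$ norms of the entries. With Lemma \ref{Lem Leg}(1) we conclude that
\[ \|G\|_{L^r(E)}^2\lesssim(1+j+k)^{4m+6}\,2^{j+k}. \]
Thus \eqref{Equ Cross} is $\lesssim(1+j+k)^{2m+3}2^{-(a-\frac12)(j+k)}$.

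Since $\frac12<a<\alpha$, all four arrays of bounds have uniformly bounded row and column sums. Schur's test gives $\|g(B)\|_{B(Y)}\lesssim1$.

\smallskip\noindent\textit{Step 4: The lower bound.}
Let $S=\sum_{\nu\in\cN}\nu^{-1}$, which tends to infinity with $L$, and put
\[ g_\omega=\sum_{I\in\cD_L}\sum_{\nu\in\cN}\varepsilon_{I,\nu}(\omega)(2^L\nu)^{-\alpha-1}\chi_Ie_{I,\nu}. \]
By Lemma \ref{Lem Leg}(3) and (4),
\[ \|g_\omega\|_{W_2^{\alpha+1/2}}\lesssim S^{1/2},\qquad\int\xi_\omega g_\omega\ge3^{-m}S . \]
Let $y_\omega$ be the vector $U1$ placed at $\omega$. For all choices of signs, $\|\sum_\omega\pm y_\omega\|_Y=|\Omega|^{1/p}2^{-aL}$. The component of $\sum_\omega\pm g_\omega(B)y_\omega$ in the output block of level $0$ has the value $\pm\tau(\int\xi_\omega g_\omega)U_\omega1$ at $\omega$. Therefore
\[ \Bigl\|\sum_\omega\pm g_\omega(B)y_\omega\Bigr\|_Y\gtrsim|\Omega|^{1/p}2^{aL}\tau S=S\,|\Omega|^{1/p}2^{-aL}. \]
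So the $R$-bound in the proposition is $\gtrsim S^{1/2}$.

\smallskip\noindent\textit{Step 5: Finite dimension.}
Fix $L$. Only the middle blocks are infinite-dimensional. Exhaust each of them by finite-dimensional real subspaces, and let $B_n$ be the corresponding compressions of $B$. They are adapted, satisfy $0\le B_n\le1$, and act at each $\omega$ separately.

Let $P$ be the finite rank projection onto the input and output blocks. For polynomials $g$ we have $g(B_n)P\to g(B)P$ and $Pg(B_n)\to Pg(B)$ in norm. The unit ball of $\Wa$ is relatively compact in $C[0,1]$, so the convergence holds uniformly on this ball. The remaining part $(1-P)g(B_n)(1-P)$ is block diagonal, with norm at most $\|g\|_\infty$. Hence the estimates of Steps 3 and 4 hold for $B_n$, with slightly changed constants, when $n$ is large.
\end{proof}

\section{Graph Laplacians}\label{Sec Graph}

To obtain nonnegative matrix entries we use a finite version of second quantization \cite{Ne}. This creates further invariant subspaces, on which the calculus has to be controlled as well. We do this by adding a potential which prevents resonances between nearby vertices. The argument for the first lemma is of the kind used in localization theory, cf.\ \cite{FS}.

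\begin{lem}\label{Lem Detune}
Let $H$ be adapted to a $\Lambda$-tree, with $\|H\|\le h$. Let $s\in\N$ and $\gamma>0$, and assume that the spectra of $H_{vv}$ and $H_{v'v'}$ have distance at least $\gamma$ whenever $0<d(v,v')\le4s$. Then
\[ \|(e^{itH})_{vv'}\|\le C(\Lambda,h,s,\gamma)\,\langle t\rangle^2\,2^{-s\,d(v,v')/4}\qquad(t\in\R,\ v,v'\in\cT). \]
\end{lem}

\begin{proof}
We may assume $d=d(v,v')\ge3s$. Let $\dist(z,[-h,h])=\langle t\rangle^{-1}$, let $y\in K_{v'}$ be a unit vector, and put $\psi=(H-z)^{-1}y$. Then $\|\psi\|\le\langle t\rangle$. Call a vertex $x$ resonant if $z$ has distance less than $\gamma/2$ from the spectrum of $H_{xx}$.

Let $v'=x_0,\dots,x_d=v$ be the path from $v'$ to $v$. By (T2) there is $i_0$ with $\ell(x_{i_0})\ge d/4$. Choose $i\in[s,d-2s]$ with $|i-i_0|\le2s$. The open balls of radius $s$ around $x_i$ and $x_{i+2s}$ are disjoint and do not contain $v'$. Their union has diameter less than $4s$, so it contains at most one resonant vertex. Let $x_*$ be the centre of one of the two balls which contains none.

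The vertices of this ball and their neighbours have level at least $d/4-5s$. For $x$ in the ball, the equation $(H_{xx}-z)\psi_x=-\sum_{x'\sim x}H_{xx'}\psi_{x'}$ thus gives
\[ \|\psi_x\|\le2\Lambda\gamma^{-1}2^{5s-d/4}\max_{x'\sim x}\|\psi_{x'}\| . \]
Iterating $s$ times, we get $\|\psi_{x_*}\|\le C2^{-sd/4}\langle t\rangle$.

If $x_*\ne v$, let $Z$ be the component of $\cT\setminus\{x_*\}$ containing $v$. Then $v'\notin Z$, so $(H_{ZZ}-z)\psi_Z=-H_{Zx_*}\psi_{x_*}$, and $H_{ZZ}$ is self-adjoint with norm at most $h$. In either case $\|\psi_v\|\le C2^{-sd/4}\langle t\rangle^2$. Now apply Cauchy's formula on the curve of all such $z$. It has bounded length, and $|e^{itz}|\le e$ on it.
\end{proof}

Fix an even integer $q\ge p$.

\begin{lem}\label{Lem Fibre}
Let $n\ge3$ and $0<\delta<1$. There are a finite probability space $F$ and mutually orthogonal subspaces $\cS_0,\dots,\cS_N$ of $L^2(F)$ with the following properties.
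\begin{enumerate}
\item $\cS_0$ consists of the constants, $\cS_1$ is isometrically identified with $\R^n$, and $\|h\|_p\le q^{k/2}\|h\|_2$ for $h\in\cS_k$.
\item For every contraction $V$ of $\R^n$ there is an operator $\Gamma(V)$ on $L^2(F)$ with nonnegative entries such that $\Gamma(V)1=1$ and $\Gamma(V)|_{\cS_1}=\delta V$. It maps each $\cS_k$ into itself with norm at most $\delta^k$, and it vanishes on the orthogonal complement of $\bigoplus_k\cS_k$.
\end{enumerate}
\end{lem}

\begin{proof}
We first work on the unit sphere of $\R^n$ with its uniform probability. Let $\cS_k$ be the spherical harmonics of degree $k$, with reproducing kernel $Z_k$. They satisfy $\|h\|_q\le(q-1)^{k/2}\|h\|_2$ \cite{Duo}. (This also follows from Gaussian hypercontractivity \cite{Ne}, applied to homogeneous harmonic polynomials.)

The Poisson kernel $\sum_k\delta^kZ_k$ is strictly positive and its series converges uniformly. So $\mathcal K=\sum_{k\le N}\delta^kZ_k$ is positive for some $N\ge1$. By the singular value decomposition, $V$ is a convex combination $\sum_i\lambda_iO_i$ of orthogonal matrices. The kernel $\sum_i\lambda_i\mathcal K(O_i^Tx,y)$ acts on $\cS_k$, $k\le N$, by $h\mapsto\delta^k\sum_i\lambda_ih\circ O_i^T$. It has the properties in (2).

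By Carath\'eodory's theorem there is a finitely supported probability on the sphere which has the same integrals as the uniform one on all polynomials of degree at most $qN$. Let $F$ be its support. Restriction to $F$ preserves the inner product and the $L^q$ norm on $\bigoplus_{k\le N}\cS_k$. So the restricted functions and kernels satisfy (1) and (2).
\end{proof}

The adjoint of $\Gamma(V)$ has the properties required of $\Gamma(V^T)$. We may therefore choose the operators so that $\Gamma(V^T)=\Gamma(V)^*$, symmetrizing when $V=V^T$.

\begin{prop}\label{Prop Markov}
Given $\Lambda$, there are $\delta\in(0,1)$ and $C_0,C\ge1$ with the following property. Let $0\le B\le1$ be adapted to a $\Lambda$-tree, with finite-dimensional real spaces $K_v$. Then there are a finite set $G$, a measure $\mu>0$ on $G$ and a real self-adjoint operator $P$ on $\ell^2(\mu)$ such that:
\begin{enumerate}
\item $P$ has nonnegative off-diagonal entries and $\|P\|_{B(\ell^\infty)}\le C_0$;
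\item there is a linear map $\iota:Y\to\ell^p(\mu)$ with $P\iota=\iota\,\delta B$ and $\|y\|_Y\le\|\iota y\|_p\le\sqrt q\,\|y\|_Y$;
\item $\|g(P)\|_{B(\ell^p(\mu))}\le C(\|g(\delta B)\|_{B(Y)}+\|g\|_{\Wa})$ for all $g\in\Wa$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose successively $\eta\in(0,\frac12]$, $s\in\N$, $Q\in\N$ and $\delta>0$ such that
\begin{gather*}
3\eta<\alpha-\tfrac12,\qquad2^{\eta s/4}\ge2\Lambda^2,\qquad Q=\Lambda^{4s+1},\\
\sqrt q\,\delta^\eta\le\tfrac12,\qquad(Q+1)\delta\le\tfrac14 .
\end{gather*}
A greedy colouring gives $c:\cT\to\{1,\dots,Q\}$ with $c(v)\ne c(v')$ whenever $0<d(v,v')\le4s$. Embed all $K_v$ in one $\R^n$ and extend $B$ by zero. On the added part $g(\delta B)$ is the scalar $g(0)$, so we may assume $K_v=\R^n$. With $F$ and $\Gamma$ from Lemma \ref{Lem Fibre}, define a self-adjoint operator $P$ on $\bigoplus_vL^2(F)$ by
\begin{align*}
P_{vv}&=-\delta c(v)+(Q+1)\,\Gamma\Bigl(\frac{B_{vv}+c(v)}{Q+1}\Bigr),\\
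P_{vv'}&=\beta_{vv'}\,\Gamma(B_{vv'}/\beta_{vv'})\qquad(v\sim v'),
\end{align*}
all other blocks being zero.

Let $G=\cT\times F$, and let $\mu$ be $w_v^{-r}$ times the probability of $F$ on the fibre over $v$. We transfer $P$ to $\ell^2(\mu)$ by the unitary map $u\mapsto\tilde u=(w_v^{-r/2}u(v,\cdot))_v$. Since $r(\frac p2-1)=p$,
\[ \|u\|_{\ell^p(\mu)}^p=\sum_vw_v^p\|\tilde u_v\|_{L^p(F)}^p . \]
The transfer multiplies $P_{vv'}$ by $(w_v/w_{v'})^{r/2}\le\Lambda^{r/2}$, which gives (1). On $\bigoplus_v\cS_1$ the operator $P$ equals $\delta B$, which gives (2).

Let $\Pi_k$ be the orthogonal projection onto $\bigoplus_v\cS_k$, let $H_k$ be the restriction of $P$ to this space, and let $H_\infty$ be multiplication by $-\delta c(v)$. Then
\begin{equation}\label{Equ Split}
e^{itP}=e^{it\delta B}\Pi_1+e^{itH_\infty}(1-\Pi_1)+\sum_{k\ne1}(e^{itH_k}-e^{itH_\infty})\Pi_k .
\end{equation}
Each $H_k$ is adapted, and $\|H_k-H_\infty\|\le(Q+1+\Lambda)\delta^k$. The diagonal blocks of $H_0$ are the scalars $Q+1-\delta c(v)$. For $k\ge2$, those of $H_k$ have spectrum within $(Q+1)\delta^2\le\delta/4$ of $-\delta c(v)$. So Lemma \ref{Lem Detune} applies to all $H_k$ with $k\ne1$, with $\gamma=\delta/2$ and one common constant.

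Consequently the $(v,v')$ block of $e^{itH_k}-e^{itH_\infty}$ has Hilbert space norm at most
\[ C\min\bigl(1,\ \delta^k|t|,\ \langle t\rangle^22^{-s\,d(v,v')/4}\bigr)\le C\langle t\rangle^{3\eta}\delta^{\eta k}(2\Lambda^2)^{-d(v,v')} . \]
At most $\Lambda^d$ vertices have distance $d$ from $v$, and their weights differ from $w_v$ by a factor of at most $\Lambda^d$. Furthermore, on each fibre $\|\Pi_kh\|_2\le\|h\|_p$, and $\|h\|_p\le q^{k/2}\|h\|_2$ on $\cS_k$. By Schur's test,
\[ \|(e^{itH_k}-e^{itH_\infty})\Pi_k\|_{B(\ell^p(\mu))}\le C\langle t\rangle^{3\eta}(\sqrt q\,\delta^\eta)^k\le C\langle t\rangle^{3\eta}2^{-k}. \]
Also $\|\Pi_1\|_{B(\ell^p(\mu))}\le\sqrt q$, and $e^{itH_\infty}$ is an isometry. Integrate \eqref{Equ Split} against $\hat g(t)/2\pi$. Since $\int|\hat g(t)|\langle t\rangle^{3\eta}\,dt\lesssim\|g\|_{\Wa}$, we obtain (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm Graph}]
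Let first $p>2$. We construct a connected graph whose Laplacian satisfies the following on $\ell^p(\mu)$, for some compact interval $J\subset(0,\infty)$:
\begin{enumerate}
\item[(i)] $\|f(A)\|\le C\|f\|_{\Wa}$ for all $f\in\Wa(\R)$;
\item[(ii)] $\{f(A):\|f\|_{W_2^{\alpha+1/2}}\le1,\ \supp f\subset J\}$ is not $R$-bounded.
\end{enumerate}
Here $f(A)$ is defined by the spectral theorem on $\ell^2(\mu)$.

\smallskip\noindent\textit{Finite graphs.}
Apply Propositions \ref{Prop Tree} and \ref{Prop Markov}, and put $A^\circ=2C_0-P$. The spectrum of $A^\circ$ lies in $[C_0,3C_0]$. By an affine change of variable, $A^\circ$ satisfies (i) with a fixed constant. Moreover, the set in (ii), formed with $A^\circ$ and the interval $[2C_0-\delta,2C_0]$, has an $R$-bound as large as we please. We have
\[ A^\circ u(x)=\frac1{\mu(x)}\sum_yb(x,y)(u(x)-u(y))+\kappa(x)u(x), \]
where $b(x,y)=\mu(x)P(x,y)$ for $x\ne y$ is symmetric and nonnegative, and $\kappa=A^\circ1$ takes values in $[C_0,3C_0]$.

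To remove $\kappa$, add a vertex $o$ of mass $M$, with $b(x,o)=\kappa(x)\mu(x)$. Let $A^M$ be the Laplacian of the new graph. A function of mean zero is determined by its restriction to $G$, since $u(o)=-M^{-1}\sum_Gu\mu$. Under this identification
\[ A^Mu=A^\circ u+M^{-1}\kappa\sum_Gu\mu . \]
As $M\to\infty$, we have $A^M\to A^\circ$, and the $\ell^2$ and $\ell^p$ norms converge to those on $G$. These operators are self-adjoint for the respective inner products, and the dimension is fixed. So $f(A^M)\to f(A^\circ)$, first for polynomials and then uniformly on compact subsets of $C[C_0/2,4C_0]$. For large $M$, both estimates for $A^\circ$ therefore hold for $A^M$ on the functions of mean zero, up to a factor $2$.

\smallskip\noindent\textit{Gluing.}
We obtain finite graphs $G_i$ with uniformly bounded Laplacians $A_i$, for which the constants in (i) are bounded and the $R$-bounds tend to infinity. Multiply $\mu$ and $b$ on $G_i$ by a common constant so that $\mu(G_i)=2^{-i}$, $i\ge1$. On the disjoint union, add $\mu(x)\mu(y)$ to every edge weight. The resulting graph is connected, and its Laplacian is
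\[ A=(1-\Pi)+\bigoplus_iA_i , \]
where $\Pi$ is the mean. Let $\mathcal E$ be the conditional expectation given the partition $(G_i)$. Then
\[ f(A)=f(0)\Pi+f(1)(\mathcal E-\Pi)+\Bigl(\bigoplus_if(1+A_i)\Bigr)(1-\mathcal E). \]
This proves (i) and (ii), with $J=[1,1+4C_0]$, and shows that the spectrum of $A$ on $\ell^2(\mu)$ lies in $\{0\}\cup J$.

For $p<2$ use the graph constructed for the conjugate exponent. Properties (i) and (ii) pass to the transposed operators, because $R$-boundedness on $\ell^p$ is equivalent to an estimate on $\ell^p(\ell^2)$.

\smallskip\noindent\textit{Conclusion.}
On $X$, the operator $f(A)$ depends only on $f|_J$. Applying (i) to cut-offs of $\lambda\mapsto(z-\lambda)^{-1}$, we see that the spectrum of $A$ on $X$ lies in $J$. So $A$ is bounded, invertible and $0$-sectorial on $X$, and its holomorphic calculus agrees with the spectral one. For functions supported in a fixed compact subset of $(0,\infty)$, the norms of $W_2^\beta$, $\Sob_2^\beta$ and $\Hor_2^\beta$ are equivalent. Hence (i) gives assertion (1), and Theorem \ref{Thm Gap}(b) gives the ``if'' part of (2).

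Suppose that the $\Sob_2^{\alpha+1/2}$ calculus were $R$-bounded. The Gaussian approximations from the proof of Lemma \ref{Lem Dual} show that $\cO\cap\Sob_2^{\alpha+1/2}$ is dense in $\Sob_2^{\alpha+1/2}$. By (i), the set in (ii) would then be $R$-bounded on $X$. Its elements vanish on the constants, so it would be $R$-bounded on $\ell^p(\mu)$, a contradiction. Since $\Sob_2^{\alpha+1/2}\hookrightarrow\Sob_2^\beta\hookrightarrow\Hor_2^\beta$ for $\beta\le\alpha+\frac12$, this proves (2). The same argument applies to $1+A$ on $\ell^p(\mu)$.
\end{proof}

\end{document}
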